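\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\RR{\mathbb{R}}
\def\KK{\mathbb{K}}
\def\VR{\mathscr{VR}}
\def\vr{\mathtt{VR}}
\def\EE{\mathsf{E}}
\def\id{\mathsf{id}}
\def\eps{\varepsilon}

\title[Hausmann's theorem for $\ell_p$-Vietoris-Rips complexes]
{On Hausmann's theorem for $\ell_p$-Vietoris-Rips complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short direct proof of the theorem of Ivanov and Xu that, at small
scales, the $\ell_p$-Vietoris-Rips spaces recover the homotopy type of a compact
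Riemannian manifold. The proof covers all the geodesic spaces, distance matrix
norms and scales of the original statement. One explicit homotopy takes the
place of Kan fibrant replacement, \v{C}ech nerves and homotopy colimits. The
same elementary estimate also gives short proofs of their other two principal
results: (1) the stability theorem, with a smaller constant; (2) the theorem on
embeddings and metric completions.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A theorem of Hausmann \cite{Hau} says that a compact Riemannian manifold has the
homotopy type of its Vietoris-Rips complex at every small enough scale. Cho
\cite{Cho} placed the Vietoris-Rips construction in a family indexed by
$p\in[1,\infty]$. The classical theory is the case $p=\infty$, and the case
$p=1$ gives Otter's blurred magnitude homology \cite{Ott}. Ivanov and Xu
\cite{IX} extended Hausmann's theorem to this family and, more generally, to the
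simplicial sets $\VR^\nu_{<r}X$ defined by an arbitrary distance matrix norm
$\nu$. They did the same for the stability theorem and for the invariance under
metric completion.

Of these three results, the extension of Hausmann's theorem \cite[Th.~7.1]{IX}
lies deepest, and it is our main subject. Its proof in \cite{IX} has several
layers. A version of the Whitehead theorem is established by means of
$\mathsf{Ex}^\infty$. It yields a theorem on embeddings, and hence the
contractibility of the Vietoris-Rips spaces of intersections of balls. The
homotopy colimits of two \v{C}ech nerves, one simplicial and one topological,
are then compared using a theorem of Dugger and Isaksen.

We know of no other proof for general $\nu$. For $p=\infty$ there are several.
Virk \cite{Vir} combines the nerve theorem with Dowker duality. Adamaszek, Adams
and Frick \cite{AAF} prove an analogue for metric thickenings, and Gillespie
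\cite{Gil} compares the thickenings with the complexes. Komendarczyk \cite{Kom}
works with flag complexes and adjoins a center to each simplex. The case
$p<\infty$ has an extra difficulty: the edges no longer determine which tuples
are simplices, and adjoining a center can increase the weight of a simplex by a
definite amount.

\subsection{Geodesic spaces and Riemannian manifolds}
Filling in tuples by geodesics gives a map
\begin{equation}
T:|\VR^\nu_{<r}X|\longrightarrow X,
\end{equation}
and we have to show that it is a homotopy equivalence (Theorem~\ref{th:main}).
On homotopy groups there is an obvious candidate for the inverse: triangulate a
sphere in $X$ finely and remember only the vertices. We call this
\emph{sampling}. The only point that needs an idea is that a sphere $f$ in
$|\VR^\nu_{<r}X|$ is homotopic to a sample of $Tf$. To see this, we slide the
vertices of the simplex containing $f(z)$ along geodesics towards $Tf(z)$. This
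does not increase their mutual distances. Carrying it out on a fine grid of
parameters makes it simplicial, at the cost of an arbitrarily small error
(Proposition~\ref{prop:key}).

The ingredients have precedents. The map $T$ and the contraction towards a fixed
point in small steps come from \cite{Hau} and are used in \cite{IX}. Deforming
each point to its own center is the idea of \cite{AAF}, where it is done by a
linear homotopy of measures. Finely triangulated spheres are classical, and are
used for Vietoris-Rips complexes in \cite{Maj}, for example. What we add is that
the center of the contraction can vary over a triangulation. The contraction
then becomes global, and there are no local equivalences left to glue.

\subsection{Stability theorem}
Running the classical argument \cite{CSO} on chains avoids the skeleta and
simplicial homotopies of \cite{IX}. It gives
\begin{equation}
d_{\sf int}\bigl(H_n(\VR^\nu_{<*}X),H_n(\VR^\nu_{<*}Y)\bigr)
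\leq 2C_{n+1}(\nu)\cdot d_{GH}(X,Y)
\end{equation}
(Theorem~\ref{th:stability}), where \cite[Th.~4.2]{IX} has $C_{n+2}(\nu)$. For
$p=1$ and perturbations of a metric, the factor $C_{n+1}=n+1$ was already
obtained by Melodia \cite{Mel}.

\subsection{Embeddings and metric completions}
The embedding theorem \cite[Th.~5.4]{IX} is no longer needed for manifolds, but
it too has a proof of a few lines (Theorem~\ref{th:embedding}). Here the homotopy
is the one from \cite{Hau,IX}, and the saving comes from applying it after
geometric realization.

Sections \ref{sec:geodesic}, \ref{sec:stability} and \ref{sec:embeddings} are
independent of each other, and no result of \cite{IX} is used in the proofs.
Statement numbers in \cite{IX} refer to the arXiv version.

\section{Weights and Vietoris-Rips spaces}

In this section we isolate the three properties of a distance matrix norm that
the proofs use, and list the standard facts that we quote.

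\subsection{Weights}

\begin{definition}
A \emph{weight} with constants $1\leq C_1\leq C_2\leq\dots$ assigns a real number
$w(x_0,\dots,x_m)$ to each tuple of points of each metric space, subject to the
following conditions.
\begin{itemize}
\item[(W1)] Deleting an entry does not increase $w$, and doubling an entry does
not change it.
\item[(W2)] $w(x_0)=0$, and $w(x_0,\dots,x_m)\geq d(x_i,x_j)$ for all $i,j$.
\item[(W3)] If $m\leq n$ and $d(y_i,y_j)\leq d(x_i,x_j)+\eps$ for all $i,j$, then
\[
w(y_0,\dots,y_m)\leq w(x_0,\dots,x_m)+C_n\eps.
\]
\end{itemize}
\end{definition}

The basic example is the $\ell_p$-weight, which has $C_n=n^{1/p}$:
\begin{equation}
w_p(x_0,\dots,x_m)=\max_{i_0<\dots<i_k}
\bigl\|\bigl(d(x_{i_0},x_{i_1}),\dots,d(x_{i_{k-1}},x_{i_k})\bigr)\bigr\|_p.
\end{equation}

Recall from \cite[Def.~2.1]{IX} that a \emph{distance matrix norm} $\nu$ is a
non-negative function on distance matrices of tuples which is positively
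homogeneous, subadditive and monotone in the entries, satisfies (W1), and has
$\nu(E_1)=1$. Here $E_n$ is the distance matrix of $n+1$ points at mutual
distance $1$. One writes $C_n(\nu)=\nu(E_n)$.

\begin{lemma}[{cf. \cite[Lemma 3.1]{IX}}]\label{lem:weights}
A distance matrix norm $\nu$ defines a weight with constants $C_n(\nu)$. If $w$
is a weight, then so is its minimum $w^{\sf sym}$ over all reorderings of a
tuple, with the same constants.
\end{lemma}

\begin{proof}
By homogeneity, $\nu$ takes the value $0$ on a point and $d(x,y)$ on a pair.
Deleting entries now gives (W2) and $C_n(\nu)\leq C_{n+1}(\nu)$. In (W3), the
distance matrices satisfy $D(y)\leq D(x)+\eps E_m$ entrywise, so
$\nu(D(y))\leq\nu(D(x))+\eps\nu(E_m)$.

For $w^{\sf sym}$, condition (W2) is clear. Deleting, doubling or perturbing
entries in an optimal ordering proves (W3) and shows that neither deletion nor
doubling increases $w^{\sf sym}$. A doubling is undone by a deletion, so (W1)
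follows.
\end{proof}

\begin{remark}
The extra generality is needed for simplicial complexes because, contrary to
\cite[Lemma 2.2]{IX}, symmetrization can destroy subadditivity. For $k=0,1,2$,
let $D_k$ be the distance matrix of a triple whose $k$-th point is at distance $1$
from the other two, which coincide. Then $w_1^{\sf sym}$ takes the value $1$ on
each $D_k$ and the value $4$ on $D_0+D_1+D_2=2E_2$.
\end{remark}

\subsection{Vietoris-Rips spaces}
For a set $X$, let $\EE X$ be the simplicial set of all tuples in $X$, with faces
deleting and degeneracies doubling an entry. For any simplicial set $S$,
\emph{every function $S_0\to X$ extends uniquely to a simplicial map
$S\to\EE X$}: apply the function to the list of vertices of a simplex.

For a metric space $X$ and a weight $w$, the tuples of weight $<r$ form a
simplicial subset $\VR^w_{<r}X\subseteq\EE X$, by (W1). We write $\VR^\nu_{<r}X$
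if $w$ comes from $\nu$, and $\VR^p_{<r}X$ if $w=w_p$. The simplicial complex
$\vr^p_{<r}X$ consists of the finite non-empty sets that have an ordering of
$\ell_p$-weight $<r$. The non-strict versions are defined with $\leq r$.
Proposition~\ref{prop:complex} identifies $\vr^p_{<r}X$ up to homotopy with the
simplicial set of the weight $w_p^{\sf sym}$, so all our theorems apply to these
complexes too.

\subsection{Standard facts}
A simplicial set is \emph{finite} if it has finitely many non-degenerate
simplices. We use the following textbook results.
\begin{itemize}
\item[(F1)] For a simplicial set $S$, the space $|S|$ is a CW complex, and each
compact subset of it lies in $|K|$ for some finite $K\subseteq S$. For finite $K$
and $L$, the projections induce a homeomorphism $|K\times L|\cong|K|\times|L|$,
and $\dim(K\times L)\leq\dim K+\dim L$ \cite{Mil57}.
\item[(F2)] A weak equivalence between spaces of the homotopy type of CW complexes
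is a homotopy equivalence \cite[Th.~4.5]{Hat}. A space has such a homotopy type if
its identity map factors up to homotopy through a CW complex
\cite[Prop.~A.11]{Hat}.
\end{itemize}

\section{Geodesic spaces and Riemannian manifolds}\label{sec:geodesic}

This section contains the proof of the main theorem (Theorem~\ref{th:main}). We
fix a weight $w$, a number $r>0$ and a metric space $X$, and put
$V=\VR^w_{<r}X$. We assume the following.
\begin{itemize}
\item[(a)] Any two points $x,y$ with $d(x,y)<r$ are joined by exactly one
minimizing geodesic. We write it with constant speed as $t\mapsto[x,y]_t$,
$0\leq t\leq1$.
\item[(b)] If $\{a,x,y\}$ has diameter $<r$, then
$d(a,[x,y]_t)\leq\max(d(a,x),d(a,y))$.
\item[(c)] If $\{a,x,y\}$ has diameter $<r$, then
$d([a,x]_t,[a,y]_t)\leq d(x,y)$.
\end{itemize}
These are the three conditions that define the number $r(X)$ of a geodesic space
in \cite{Hau} and \cite[\S7]{IX}, restricted to sets of diameter $<r$. In
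particular, they hold whenever $0<r<r(X)$.

\subsection{Hausmann's map}
If $\{a,a',x,x'\}$ has diameter $<r$, then
\begin{equation}\label{eq:lip}
d([a,x]_t,[a',x']_{t'})\leq d(x,x')+d(a,a')+r|t-t'|.
\end{equation}
Indeed, change $x$, $a$ and $t$ one at a time, using (c) for the first change, and
(c) with $[a,x']_t=[x',a]_{1-t}$ for the second. Thus $[a,x]_t$ is continuous in
$(a,x,t)$. So two maps to $X$ that are everywhere at distance $<r$ are homotopic
along geodesics, by a homotopy that is constant wherever they agree.

For a tuple $\alpha=(x_0,\dots,x_m)$ of diameter $<r$, the map
$T_\alpha:\Delta^m\to X$ is defined by $T_{(x_0)}=x_0$ and by coning:
\begin{equation}
T_\alpha((1-t)u,t)=[\,T_{(x_0,\dots,x_{m-1})}(u),\,x_m]_t,
\qquad u\in\Delta^{m-1},\ t\in[0,1].
\end{equation}
By induction on $m$, it is well defined and continuous, and for $a\in X$ and
$\rho<r$ we have
\begin{equation}\label{eq:ball}
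d(a,x_i)\leq\rho\ \text{ for all } i
\quad\Longrightarrow\quad
d(a,y)\leq\rho\ \text{ for all } y\in T_\alpha(\Delta^m).
\end{equation}
Namely, \eqref{eq:ball} for $m-1$ and $a=x_m$ shows that the geodesic exists, and
then (b) gives \eqref{eq:ball} for $m$. An entry with barycentric coordinate zero
has no effect on the value of $T_\alpha$. Two equal adjacent entries can be merged
by adding their coordinates, since $[[y,x]_s,x]_t=[y,x]_{(1-t)s+t}$. Hence the
maps $T_\alpha$ assemble to a map $T:|\VR^\infty_{<r}X|\to X$. By (W2), it
restricts to
\begin{equation}\label{eq:T}
T:|V|\longrightarrow X.
\end{equation}

\subsection{Sampling}
Let $Z$ be a compact polyhedron and $g:Z\to X$ a continuous map. We order the
vertices of each triangulation $P$ of $Z$, so that $P$ is a finite simplicial set
with $|P|=Z$. The values of $g$ on the vertices define a simplicial map
$P\to\EE X$. Its realization
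\begin{equation}
g_P:Z\longrightarrow|\EE X|
\end{equation}
is the \emph{sample} of $g$. We call $P$ \emph{$\eps$-fine} for $g$ if the image
under $g$ of each closed simplex has diameter $\leq\eps$. By uniform continuity,
every triangulation has an $\eps$-fine subdivision.

\begin{lemma}\label{lem:sample}
Suppose that $\dim Z\leq n$, that $C_n\eps<r$, and that $P$ is $\eps$-fine for
$g$. Then $g_P$ takes values in $|V|$, and $Tg_P\simeq g$ relative to the vertices
of $P$.
\end{lemma}

\begin{proof}
Comparing with a constant tuple in (W3), we see that each non-degenerate simplex
of $P$ goes to a tuple of weight $\leq C_n\eps<r$. By \eqref{eq:ball} with
$a=g(z)$, we have $d(g(z),Tg_P(z))\leq\eps<r$ for all $z$. The two maps agree on
the vertices, so the homotopy along geodesics is as required.
\end{proof}

\begin{proposition}\label{prop:key}
Let $f:Z\to|V|$ be continuous and put $g=Tf$. There is $\eps>0$ such that
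$f\simeq g_P$ as maps to $|V|$ whenever $P$ is $\eps$-fine for $g$.
\end{proposition}

\begin{proof}
Take a finite $K\subseteq V$ with $f(Z)\subseteq|K|$, and let $\rho<r$ be the
largest weight of a simplex of $K$. Put $n=\dim K+\dim Z+1$ and choose $\eps>0$
with
\begin{equation}
\rho+2C_n\eps<r.
\end{equation}
Let $P$ be $\eps$-fine for $g$, and let $J$ be a triangulation of $[0,1]$ by
intervals of length $\leq\eps/r$. Define a simplicial map by its values on
vertices:
\begin{equation}
\Phi:K\times P\times J\longrightarrow\EE X,
\qquad \Phi(x,v,t)=[g(v),x]_t.
\end{equation}
If $d(g(v),x)\geq r$, the right side is to mean $g(v)$ for $t<1$ and $x$ for
$t=1$. By (F1),
\begin{equation}
H(z,t)=|\Phi|(f(z),z,t)
\end{equation}
is a continuous map $Z\times[0,1]\to|\EE X|$. Since $\Phi(x,v,0)=g(v)$ and
$\Phi(x,v,1)=x$, it is a homotopy from $g_P$ to $f$. It remains to show that it
stays in the subcomplex $|V|$.

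The point $(f(z),z,t)$ lies in a simplex of $K\times P\times J$ with vertices
$(x_i,v_i,t_i)$, $0\leq i\leq m$, where $m\leq n$. Projecting to the factors, we
see that $f(z)$ lies in the simplex $\alpha=(x_0,\dots,x_m)$ of $K$, that $z$ lies
in the simplex $(v_0,\dots,v_m)$ of $P$, and that $r|t_i-t_j|\leq\eps$. Now
$\alpha$ has diameter $\leq\rho$ and $g(z)\in T_\alpha(\Delta^m)$, so
\eqref{eq:ball} gives $d(x_i,g(z))\leq\rho$ for all $i$. The points
$g(z),g(v_0),\dots,g(v_m)$ are within $\eps$ of each other. Hence the set of all
$x_i$ and $g(v_j)$ has diameter $\leq\rho+\eps<r$, and \eqref{eq:lip} applies to
the points $y_i=[g(v_i),x_i]_{t_i}$:
\begin{equation}
d(y_i,y_j)\leq d(x_i,x_j)+2\eps.
\end{equation}
By (W3), $w(y_0,\dots,y_m)\leq\rho+2C_n\eps<r$. So the simplex $(y_0,\dots,y_m)$,
which contains $H(z,t)$, belongs to $V$.
\end{proof}

\subsection{The homotopy equivalence}

\begin{theorem}[{cf. \cite[Th.~7.1]{IX}, \cite[(3.5)]{Hau}}]\label{th:main}
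If $X$ and $r$ satisfy {\rm(a)--(c)}, then $T:|\VR^w_{<r}X|\to X$ is a homotopy
equivalence for every weight $w$. In particular, this holds for every geodesic
space $X$, every $0<r<r(X)$ and every distance matrix norm.
\end{theorem}

\begin{proof}
Let $n\geq0$. Given $g:(S^n,*)\to(X,x)$, take a fine triangulation $P$ with $*$ as
a vertex. By Lemma~\ref{lem:sample}, $g_P$ is a map $(S^n,*)\to(|V|,x)$, and
$Tg_P\simeq g$ as based maps. So $T$ is surjective on $\pi_n$.

Next let $f:S^n\to|V|$ be a map such that $Tf$ extends to $G:D^{n+1}\to X$. Take a
triangulation $Q$ of $D^{n+1}$ so fine that Lemma~\ref{lem:sample} applies to $G$
and $Q$, and Proposition~\ref{prop:key} applies to $f$ and the boundary $P$ of
$Q$. Then $f\simeq(Tf)_P$, and the latter map extends to $G_Q:D^{n+1}\to|V|$. Thus
$f$ is null-homotopic, and $T$ is injective on $\pi_n$. Every component of $|V|$
contains a vertex, so $T$ is a weak equivalence.

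By (F2), it remains to factor $\id_X$ up to homotopy through a CW complex. This is
a standard argument (cf. \cite{Mil59}), and it is unnecessary for manifolds. Choose
a total order on $X$ and a locally finite partition of unity
$(\varphi_a)_{a\in X}$ subordinate to the open balls $B_{r/2}(a)$. For $x\in X$,
the points $a_0<\dots<a_m$ with $\varphi_{a_i}(x)>0$ form a simplex of
$\VR^\infty_{<r}X$. Let $s(x)$ be its point with coordinates $\varphi_{a_i}(x)$.
The map $s:X\to|\VR^\infty_{<r}X|$ is continuous by local finiteness, and
$d(x,Ts(x))<r/2$ by \eqref{eq:ball}. Hence $Ts\simeq\id_X$.
\end{proof}

A compact Riemannian manifold $M$ has $r(M)>0$ \cite[p.~179, Remark 1]{Hau}, which
gives the following.

\begin{corollary}
Let $M$ be a compact Riemannian manifold and $0<r<r(M)$. For every distance matrix
norm $\nu$ and every $p\in[1,\infty]$,
\begin{equation}
|\VR^\nu_{<r}M|\simeq M\simeq|\vr^p_{<r}M|.
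\end{equation}
In particular, the strictly blurred magnitude homology $H_n(\VR^1_{<r}M)$ is
isomorphic to $H_n(M)$.
\end{corollary}

\section{Stability theorem}\label{sec:stability}

In this section we deduce stability from (W3), applied to chains of dimension at
most $n+1$. Homology has coefficients in a commutative ring $\KK$. Recall that
persistent modules $A,B$ are \emph{$c$-interleaved} if there are maps
$A_r\to B_{r+c}$ and $B_r\to A_{r+c}$, natural in $r$, whose composites are the
structure maps. The infimum of such $c$ is $d_{\sf int}(A,B)$. The
Gromov-Hausdorff distance is denoted by $d_{GH}$.

\begin{theorem}[{cf. \cite[Th.~4.2]{IX}}]\label{th:stability}
For every weight $w$, all metric spaces $X,Y$ and all $n\geq0$,
\begin{equation}
d_{\sf int}\bigl(H_n(\VR^w_{<*}X),H_n(\VR^w_{<*}Y)\bigr)
\leq2C_{n+1}\cdot d_{GH}(X,Y).
\end{equation}
This remains true with $\leq*$ in place of $<*$.
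\end{theorem}

\begin{proof}
Let $\delta>d_{GH}(X,Y)$ and $c=2C_{n+1}\delta$. Embed $X$ and $Y$ isometrically in
one space so that there are functions $f:X\to Y$ and $g:Y\to X$ moving each point
by at most $\delta$. By (W3), they raise the weight of a simplex of dimension
$\leq n+1$ by at most $c$. Since $H_n$ involves only these simplices, $f$ induces
maps $H_n(\VR^w_{<r}X)\to H_n(\VR^w_{<r+c}Y)$ natural in $r$, and similarly for
$g$. On the chains of $\EE X$, the prism operator
\begin{equation}
h(x_0,\dots,x_m)=\sum_{i=0}^m(-1)^i(x_0,\dots,x_i,gf(x_i),\dots,gf(x_m))
\end{equation}
satisfies $\partial h+h\partial=(gf)_*-\id$. Its $i$-th term arises by doubling
$x_i$ and moving some entries by at most $2\delta$. For $m=n$ this raises the
weight by at most $2c$. So an $n$-cycle $z$ of $\VR^w_{<r}X$ is homologous to
$(gf)_*z$ in $\VR^w_{<r+2c}X$. The same applies to $fg$, and we obtain a
$c$-interleaving. The non-strict case is identical.
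\end{proof}

In particular, the constant for $\VR^p$ and for $\vr^p$ is $2(n+1)^{1/p}$.

\section{Embeddings and metric completions}\label{sec:embeddings}

In this section we use the construction of Proposition~\ref{prop:key} without the
factor $P$. The hypothesis of the next theorem is that of \cite[Th.~5.4]{IX},
except that the functions need not fix $A$ pointwise.

\begin{theorem}[{cf. \cite[Th.~5.4]{IX}, \cite[(2.2)]{Hau}}]\label{th:embedding}
Let $A$ be a subspace of a metric space $X$, and let $r>0$. Suppose that for every
$\eps>0$ there are functions $f_0,\dots,f_N:X\to X$ with $f_0=\id$,
$f_N(X)\subseteq A$ and $f_i(A)\subseteq A$ for all $i$, such that
\begin{equation}
d(f_i(x),f_j(x'))\leq d(x,x')+\eps
\qquad\text{if } |i-j|\leq1 \text{ and } d(x,x')<r.
\end{equation}
Then the inclusion $|\VR^w_{<r}A|\hookrightarrow|\VR^w_{<r}X|$ is a homotopy
equivalence for every weight $w$.
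\end{theorem}

\begin{proof}
Write $U=\VR^w_{<r}A$ and $V=\VR^w_{<r}X$. A map $(D^k,\partial D^k)\to(|V|,|U|)$,
$k\geq0$, has its image in $|K|$ for some finite $K\subseteq V$. Let $\rho<r$ be
the largest weight in $K$, and take the functions $f_i$ for an $\eps$ with
$\rho+C_{\dim K+1}\eps<r$. Let $J$ be the interval $[0,N]$ subdivided at the
integers. By (W2) and (W3), the rule $(x,i)\mapsto f_i(x)$ defines a simplicial map
$K\times J\to V$. It is the inclusion on $K\times\{0\}$, and it sends
$K\times\{N\}$ and $(K\cap U)\times J$ into $U$. So the given map is homotopic,
through maps of pairs, to a map into $|U|$. Thus the pair $(|V|,|U|)$ is
$k$-connected for all $k$, and (F2) applies.
\end{proof}

\begin{corollary}
If $A$ is dense in $X$, for instance if $X$ is the completion of $A$, then
$|\VR^w_{<r}A|\hookrightarrow|\VR^w_{<r}X|$ is a homotopy equivalence for all
$r>0$.
\end{corollary}

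\begin{proof}
Take $N=1$ and a function $f_1:X\to A$ moving each point by at most $\eps/2$.
\end{proof}

\section{Examples: circle and two-point spaces}

The following examples show that, in this generality, neither the range of scales
in Theorem~\ref{th:main} nor the constant in Theorem~\ref{th:stability} can be
improved.

\begin{example}
On the circle of length $1$, a triple of diameter $<1/3$ lies in an arc isometric
to an interval. So (a)--(c) hold for $r\leq1/3$, and $|\VR^w_{<r}S^1|\simeq S^1$
for all weights and all $0<r\leq1/3$. For $w=w_\infty$ the conclusion fails as soon
as $r>1/3$ \cite{AA}.
\end{example}

\begin{example}
Let $p<\infty$, $n\geq1$, and let $\KK$ be a field. Let $X_a$ consist of two points
at distance $a$. The contractible simplicial set $\EE X_a$ has two non-degenerate
simplices in each dimension $k$, both of $\ell_p$-weight $k^{1/p}a$. So the
$\VR^p_{<r}X_a$ are its skeleta, and the reduced homology of the $k$-skeleton is a
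single copy of $\KK$ in degree $k$. Hence $H_n(\VR^p_{<*}X_a)$ is the interval
module on $(n^{1/p}a,(n+1)^{1/p}a]$. For $b$ close to $a$, the interleaving
distance between the modules of $X_a$ and $X_b$ is therefore $(n+1)^{1/p}|a-b|$,
while $d_{GH}(X_a,X_b)=|a-b|/2$.
\end{example}

\section{Appendix. Passing to simplicial complexes}

This section recalls the well-known comparison that transfers our results to the
complexes $\vr^p$. For a simplicial complex $L$, let $S(L)$ be the simplicial set
of tuples whose entries form a simplex of $L$. By (W1), the weight
$w=w_p^{\sf sym}$ of a tuple depends only on its set of entries. So
$\VR^w_{<r}X=S(\vr^p_{<r}X)$, and likewise for $\leq r$.

\begin{proposition}\label{prop:complex}
The natural map $q:|S(L)|\to|L|$, which fixes the vertices and is affine on each
simplex, is a homotopy equivalence.
\end{proposition}

\begin{proof}
Order the vertices of $L$. Listing each simplex in increasing order gives a map
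$j:|L|\to|S(L)|$ with $qj=\id$. Both $jq$ and $\id$ send a simplex with set of
entries $\sigma$ into the subcomplex $|\EE\sigma|$. These subcomplexes increase
with $\sigma$. They are contractible, because $\EE\sigma$ is the nerve of a
category in which every object is initial. So a homotopy $jq\simeq\id$ that keeps
each simplex in its subcomplex can be built by induction over the skeleta.
\end{proof}

\end{document}
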